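\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Proof}{\noindent{\bf Proof} --- \hspace{2mm}}
\newcommand{\EndProof}{$\;\;\Box$\vspace{3mm}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\title{Hamilton-Jacobi Inequalities with Borel Coefficients\\
and Purely Unrectifiable Exceptional Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}

\noindent
We determine which discontinuities are compatible with the theory of viscosity
solutions of $V_t+G(t,x,a(t,x),V_x)=0$. Here $a$ is a bounded Borel map and $G$
is Lipschitz in the gradient, but need not be convex or coercive. The comparison
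principle for Ishii's solutions holds for all $G$ if and only if every
admissible arc spends a null set of times in the discontinuity set of $a$. The
same condition characterizes the Borel sets on which the Hamilton-Jacobi
inequalities may be omitted.

More generally, if $a$ is continuous in the mean along arcs, then the Cauchy
problem has a unique solution of pointwise contingent inequalities written with
the Hamiltonian itself, and the vanishing viscosity method converges to it.
Nonconvex eikonal equations are shown to be well posed when the coefficient has
a purely unrectifiable discontinuity set or belongs to $W^{1,q}$ with $q>n-1$.

\vspace{5mm}
\noindent{\bf Key words.} Discontinuous Hamiltonians, Bolza problem, contingent
inequalities, viscosity solutions, purely unrectifiable sets.

\vspace{5mm}
\noindent{\bf AMS subject classification:} 49L25 (primary), 35F21, 49L20, 28A75
(secondary).

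\section{Introduction}

Let $Q=[0,T]\times\R^n$ and consider on $Q$ the value function of the Bolza
problem
\begin{equation}\label{B}
V(t,x)=\inf\Big\{\varphi(y(0))+\int_0^t\ell\big(s,y,a(s,y),v\big)\,ds:\
y'=f(s,y,v),\ y(t)=x\Big\}.
\end{equation}
The data $f,\ell,\varphi$ are bounded and regular, but the coefficient
$a\colon Q\to\R^d$, which describes the medium, is only a bounded Borel map.
Dynamic programming leads to the Cauchy problem
\begin{equation}\label{HJ}
V_t+H(t,x,V_x)=0,\qquad V(0,\cdot)=\varphi,
\end{equation}
with a Hamiltonian of the form
\begin{equation}\label{H}
H(t,x,p)=G(t,x,a(t,x),p).
\end{equation}
We study (\ref{HJ}) for continuous functions $G$ which are $\lambda$-Lipschitz
in $p$; the precise hypotheses are in Section 2. We assume neither convexity nor
coercivity, so the Isaacs equations of differential games are included.

For continuous $a$ the problem is well posed in the viscosity sense
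\cite[Crandall and Lions]{CL}. For discontinuous $a$ one can replace $H$ by its
semicontinuous envelopes, as in \cite[Ishii]{I85,I87}, but uniqueness is then
lost in general. In \cite[Dal Maso and Frankowska]{DF} it was recovered for
autonomous convex problems with a lower semicontinuous Lagrangian $L$ by means
of contingent inequalities. One of them involves an auxiliary Lagrangian $L^+$,
which is itself defined by a family of minimum problems.

Other theories for convex Hamiltonians are due to \cite[Newcomb and Su]{NS},
\cite[Soravia]{So} and \cite[Camilli and Siconolfi]{CS}. Discontinuities across
smooth interfaces are treated, with additional conditions on the interfaces, in
\cite[Bressan and Hong]{BH}, \cite[Imbert and Monneau]{IM},
\cite[Lions and Souganidis]{LS} and \cite[Barles and Chasseigne]{BC}.
Measurable dependence on time is covered by \cite{I85},
\cite[Lions and Perthame]{LP} and
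\cite[Frankowska, Plaskacz and Rze\.zuchowski]{FPR}. Directional conditions on
the discontinuities are used in \cite[Deckelnick and Elliott]{DE} and, for
ordinary differential equations, in \cite[Bressan]{Br}. These works rely on
convexity or on a particular geometry of the discontinuities. We ask for the
exact condition under which no such structure, and no auxiliary Lagrangian or
interface condition, is needed.

Fix $\Lambda\in{]0,+\infty]}$, and consider Hamiltonians with
$\lambda<\Lambda$. An arc $y\colon[0,T]\to\R^n$ is called {\em admissible} if
its Lipschitz constant is less than $\Lambda$. A Borel set $N\subset Q$ is
called {\em negligible} if
\[
|\{t:(t,y(t))\in N\}|=0\quad\mbox{for every admissible arc }y.
\]
In other words, $N$ is purely unrectifiable in the directions that trajectories
can take. Such a set may be dense, and it may disconnect $Q$.

We prove (Theorem~\ref{ishii}) that the comparison principle for Ishii's
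solutions holds for all $G$ {\em if and only if the discontinuity set of $a$ is
negligible}. We also prove (Theorem~\ref{exc}) that the negligible sets are
exactly the Borel sets on which the Hamilton-Jacobi inequalities need not be
checked. In particular, a closed set is removable for Lipschitz viscosity
solutions if and only if it is negligible. Exceptional sets of other kinds occur
in the verification theorems of \cite[Garavello]{Ga} and, for the eikonal
equation, in \cite[Caffarelli and Crandall]{CC}.

Both results come from a theory for a larger class of coefficients, which may be
discontinuous at every point. We say that $a$ is {\em continuous in the mean} if
\begin{equation}\label{mean}
\int_0^T|a(t,y_k(t))-a(t,y(t))|\,dt\to0
\end{equation}
whenever $y_k\to y$ uniformly and the $y_k$ have a common Lipschitz constant
less than $\Lambda$. For such $a$ we show (Theorem~\ref{main}) that there is
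exactly one bounded continuous function $V$, with $V(0,\cdot)=\varphi$, which
satisfies at each point $z=(t,x)$ with $0<t<T$ the contingent inequalities
\begin{equation}\label{sup}
\forall\,p,\ \exists\,u\in B(0,\lambda),\quad
D_\uparrow V(z)(-1,-u)+\langle p,u\rangle\le H(z,p)+C\one_N(z),
\end{equation}
\begin{equation}\label{sub}
\forall\,p,\ \exists\,u\in B(0,\lambda),\quad
D_\downarrow V(z)(-1,-u)+\langle p,u\rangle\ge H(z,p)-C\one_N(z),
\end{equation}
for some constant $C$ and some negligible set $N$. For continuous $H$ and empty
$N$ these are the minimax inequalities of \cite[Subbotin]{Su}. They contain only
the values of $H$ at the point $z$. The solution depends continuously on $a$, it
is the vanishing viscosity limit (Theorem~\ref{visc}), and for a Bolza problem
it is the value function (Corollary~\ref{bolza}). Condition (\ref{mean}) is
necessary for value functions to be stable under small displacements of the
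medium (Remark~\ref{nec}).

A coefficient which does not depend on $t$ is continuous in the mean only if it
is continuous, because an arc can rest at a point. This case therefore needs a
separate treatment, given in Section 6. For nonconvex eikonal equations we prove
(Theorem~\ref{eik}) a comparison principle which is valid for every Borel
coefficient. We obtain existence when the discontinuity set is purely
unrectifiable, and also when $a\in W^{1,q}$ with $q>n-1$. For the autonomous
problem of \cite{DF}, pure unrectifiability is the exact condition on the
discontinuity set under which Ishii's inequalities and the cost of resting
characterize the value function, without $L^+$ (Proposition~\ref{auto}).

The main difficulty is that an error term may be small along each arc and
nevertheless be large on a dense set. We absorb such errors by adding to the
solution a small function which increases at a definite rate on an open
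neighbourhood of the set where the error is large. This is a variant of the
width functions of \cite[Alberti, Cs\"ornyei and Preiss]{ACP}. To construct it
one must cover a Borel set, in which all arcs spend little time, by an open set
with the same property (Theorem~\ref{cap}). For sets in which arcs spend zero
time this is an unpublished theorem of M\'ath\'e, reported in
\cite[Maleva and Preiss]{MP}. We have not seen his argument and we need a
quantitative statement, so we give a complete proof.

\section{Preliminaries}

We write $Q_0={]0,T[}\times\R^n$. Balls $B(x,r)$ are closed, $\one_E$ is the
characteristic function of $E$, and open subsets of $Q$ are understood in the
relative topology. The lower and upper contingent derivatives of $W$ are
\[
D_\uparrow W(z)(v)=\liminf_{h\to0+,\ v'\to v}\frac{W(z+hv')-W(z)}{h},\qquad
D_\downarrow W=-D_\uparrow(-W).
\]
The subdifferential $\partial_-W(z)$ consists of the vectors $(p_t,p)$ such that
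$\langle(p_t,p),v\rangle\le D_\uparrow W(z)(v)$ for all $v$, and
$\partial_+W=-\partial_-(-W)$.

A lower semicontinuous $W$ is a viscosity supersolution if $p_t+H(z,p)\ge0$ for
all $z\in Q_0$ and $(p_t,p)\in\partial_-W(z)$. Upper semicontinuous subsolutions
are defined symmetrically. Ishii's supersolutions are obtained by replacing $H$
with its upper semicontinuous envelope $H^*$, and Ishii's subsolutions by
replacing it with the lower envelope $H_*$.

In Sections 2--5 the function $G\colon Q\times\R^d\times\R^n\to\R$ is
continuous, $G(\cdot,\cdot,0)$ is bounded, and
\begin{equation}\label{G}
\begin{array}{l}
|G(z,\alpha,p)-G(z,\beta,q)|\le\lambda|p-q|+\omega(|\alpha-\beta|),\\[1mm]
|G(t,x,\alpha,p)-G(t,x',\alpha,p)|\le K|x-x'|\,|p|+\omega(|x-x'|).
\end{array}
\end{equation}
Here $0<\lambda<\Lambda$, and $\omega$ is a bounded, continuous, nondecreasing
function with $\omega(0)=0$. We set $\bar\omega=\sup\omega$. The hypotheses are
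preserved when $G(z,\alpha,p)$ is replaced by $-G(z,\alpha,-p)$. Since
$W\mapsto-W$ then exchanges sub- and supersolutions, we shall often treat only
the latter.

We use the following classical results (see \cite{CL,I87,Ba,BCD}).

\begin{Theorem}\label{class}
Let $a$ be continuous. If $W_1$ and $W_2$ are a locally bounded viscosity
subsolution and supersolution, then for $t<T$
\[
W_1(t,x)-W_2(t,x)\le\max_{B(x,\lambda t)}\big(W_1(0,\cdot)-W_2(0,\cdot)\big).
\]
For every bounded continuous $\varphi$, problem (\ref{HJ}) has a bounded
continuous viscosity solution. It is the locally uniform limit, as
$\varepsilon\to0+$, of the solutions of
\begin{equation}\label{par}
V^\varepsilon_t+H(t,x,V^\varepsilon_x)=\varepsilon\Delta V^\varepsilon,\qquad
V^\varepsilon(0,\cdot)=\varphi.
\end{equation}
\end{Theorem}

Problem (\ref{par}) is uniquely solvable also for Borel $a$, in the class of
bounded continuous functions whose derivatives $V_t,V_x,V_{xx}$ belong to
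$L^q_{\rm loc}(Q_0)$ for all finite $q$. In this class the maximum principle
holds for the operator $Z_t-\varepsilon\Delta Z-\lambda|Z_x|$ (see \cite{LSU}).

The next statement is the viability theorem applied to $W-\langle p,x\rangle$,
which is a supersolution of $Z_t+\lambda|Z_x|+H(z,p)=0$ (see \cite{Fr,Su}).

\begin{Theorem}\label{via}
Let $H$ be continuous and $\lambda$-Lipschitz in $p$. Let $W$ be a bounded
viscosity supersolution in a neighbourhood of the cone
$\{(s,\xi):t-h\le s\le t,\ |\xi-x|\le\lambda(t-s)\}$. Then for every $p$ there
is a $\lambda$-Lipschitz arc $y$ with $y(t)=x$ and
\[
W(t-h,y(t-h))-W(t,x)+\langle p,x-y(t-h)\rangle\le\int_{t-h}^tH(s,y(s),p)\,ds.
\]
\end{Theorem}

Dividing by $h$, we see that for continuous $H$ a viscosity supersolution
satisfies (\ref{sup}) with $N$ empty. The converse holds for every $H$. Indeed,
if $(p_t,p)\in\partial_-W(z)$, then
$-p_t-\langle p,u\rangle\le D_\uparrow W(z)(-1,-u)$, and (\ref{sup}) with this
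$p$ gives $p_t+H(z,p)\ge0$.

\section{The width of a Borel set}

Let $\Gamma_\lambda$ be the set of $\lambda$-Lipschitz arcs on $[0,T]$. For
$E\subset Q$ and an arc $y$ put $E_y=\{t:(t,y(t))\in E\}$. For an analytic
(for instance Borel) set $E$ and a bounded Borel map $g$ define
\[
w_\lambda(E)=\sup_{y\in\Gamma_\lambda}|E_y|,\qquad
\|g\|_\lambda=\sup_{y\in\Gamma_\lambda}\int_0^T|g(t,y(t))|\,dt.
\]
For an arbitrary set $A\subset Q$ let $w^*_\lambda(A)$ be the infimum of
$w_\lambda(U)$ over the open sets $U\supset A$. In this section $\lambda$ is any
positive number.

\begin{Theorem}\label{cap}
If $E\subset Q$ is analytic and $\lambda<\mu$, then
$w^*_\lambda(E)\le w_\mu(E)$.
\end{Theorem}

The proof rests on the following lemma.

\begin{Lemma}\label{incr}
Let $A_1\subset A_2\subset\ldots$ be arbitrary subsets of $Q$ and let
$\lambda<\mu$. Then $w^*_\lambda(\bigcup_kA_k)\le\sup_kw^*_\mu(A_k)$.
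\end{Lemma}

\Proof
Fix $0<\varepsilon<1$. We use the closed dyadic subintervals of $[0,T]$; those
of generation $m$ have length $r_m=2^{-m}T$. Let $A\subset Q$. A triple
$(I,x,x')$, with $I$ dyadic, is called {\em good for $A$} if for every open
$O\supset A$ there is a $\mu$-Lipschitz arc on $I$, going from $x$ to $x'$,
which spends a time at least $(1-\varepsilon)|I|$ in $O$. Otherwise the triple
is {\em bad}. An interval $I=[s,s']$ is good, or bad, for $(A,y)$ if the triple
$(I,y(s),y(s'))$ is so for $A$.

\vspace{2mm}
{\bf Step 1.} For every $m$ there is an open set $O_m\supset A$ such that
\begin{equation}\label{bad}
|I\cap(O_m)_y|\le(1-\varepsilon/2)|I|
\end{equation}
whenever $y\in\Gamma_\lambda$ and $I$ is an interval of generation $m$ which is
bad for $(A,y)$.

Put $r=r_m$ and $\rho=(\mu-\lambda)\varepsilon r/4$. Consider the bad triples
with $|I|=r$ and $|x-x'|\le\lambda r$. Select a maximal subfamily in which any
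two triples with the same $I$ differ by more than $\rho$ in $x$ or in $x'$. Only
finitely many selected triples have $x$ in a given bounded set. For each
selected triple choose an open set $O\supset A$ which shows that it is bad. We
may assume that $O$ contains the complement of $I\times B(x,\mu r)$. The
intersection $O_m$ of these sets is then locally a finite intersection, and so
it is open.

If $I$ is bad for $(A,y)$, the end points of $y|_I$ are within $\rho$ of those
of a selected triple. We can match them by adding to $y$ a function of slope at
most $\mu-\lambda$, supported in the two intervals of length $\varepsilon r/4$
at the ends of $I$. The new arc spends a time less than $(1-\varepsilon)r$ in
$O_m$, and (\ref{bad}) follows.

\vspace{2mm}
{\bf Step 2.} For every $\eta>0$ there is an open set $U\supset A$ such that,
for every $y\in\Gamma_\lambda$, the intervals which are good for $(A,y)$ cover
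$U_y$ up to a set of measure at most $\eta$.

Give $Q$ the distance $\max\{|t-t'|,|x-x'|/\lambda\}$. Starting from $U_0=Q$,
define
\[
d_j(z)=\min\{T,{\rm dist}(z,Q\setminus U_j)\},\qquad
U_{j+1}=\{z\in U_j:z\in O_m\mbox{ whenever }4r_m\ge d_j(z)\}.
\]
At a point of $U_j$ only finitely many indices $m$ are involved, and no further
index is involved at nearby points. Hence all the sets $U_j$ are open and
contain $A$.

Let $y\in\Gamma_\lambda$. The function $t\mapsto d_j(t,y(t))$ is $1$-Lipschitz.
Let ${\cal I}_j$ be the family of maximal dyadic intervals $I$ on which this
function is at least $|I|$. These intervals do not overlap and their union is
$(U_j)_y$. Since $d_{j+1}\le d_j$, each interval of ${\cal I}_{j+1}$ lies in an
interval of ${\cal I}_j$. By maximality, $d_j(t,y(t))\le4|I|$ on every
$I\in{\cal I}_j$. Therefore $I\cap(U_{j+1})_y\subset(O_m)_y$, where $m$ is the
generation of $I$.

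Let ${\cal B}_j$ consist of the intervals of ${\cal I}_j$ which are not
contained in any good interval. They are bad, and each interval of
${\cal B}_{j+1}$ lies in one of them. By (\ref{bad}) and induction, the total
length of ${\cal B}_j$ is at most $(1-\varepsilon/2)^jT$. It suffices to take
$U=U_j$ with $j$ large.

\vspace{2mm}
{\bf Step 3.} Apply Step 2 to each $A_k$ with $\eta=2^{-k}\varepsilon$, and let
$U$ be the union of the resulting open sets. Let $y\in\Gamma_\lambda$. The
maximal intervals among those which are good for some $(A_k,y)$ do not overlap,
and they cover $U_y$ up to measure $\varepsilon$. Choose finitely many of them,
with total length at least $|U_y|-2\varepsilon$. As the sets $A_k$ increase,
these intervals are all good for a single $(A_k,y)$.

Given an open set $O\supset A_k$, replace $y$ on each chosen interval by the arc
provided by the definition. We obtain an arc of $\Gamma_\mu$ which spends a time
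at least $(1-\varepsilon)(|U_y|-2\varepsilon)$ in $O$. Thus
\[
(1-\varepsilon)(w_\lambda(U)-2\varepsilon)\le\sup_kw^*_\mu(A_k).
\]
Since $U\supset\bigcup_kA_k$ and $\varepsilon$ is arbitrary, the lemma is
proved. \EndProof

\noindent{\bf Proof of Theorem \ref{cap}} --- \hspace{2mm}
We follow Choquet's capacitability argument, allowing the speed to increase
slightly at each step. Let $0<c<w^*_\lambda(E)$, and write $E=\pi(\N^\N)$ with
$\pi$ continuous. Fix $\lambda<\lambda_1<\lambda_2<\ldots<\mu$. By
Lemma~\ref{incr} we can choose integers $m_1,m_2,\ldots$ in succession so that
the sets
\[
E_j=\pi(\{\sigma:\sigma_i\le m_i\mbox{ for }i\le j\})
\]
satisfy $w^*_{\lambda_j}(E_j)>c$. The set
$S=\pi(\{\sigma:\sigma_i\le m_i\mbox{ for all }i\})$ is a compact subset of $E$.
By a diagonal argument, each of its neighbourhoods contains some $E_j$. So there
are arcs $y_k\in\Gamma_\mu$ which spend a time greater than $c$ within distance
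$1/k$ of $S$. A subsequence converges uniformly to some $y\in\Gamma_\mu$, and
Fatou's lemma gives $|S_y|\ge c$. \EndProof

In particular, an analytic set in which all admissible arcs spend zero time is
contained in a negligible Borel set.

The next construction is adapted from \cite{ACP} (see also
\cite[Section 2]{MP}).

\begin{Lemma}\label{corr}
Let $E\subset Q$ be a Borel set, $\lambda<\mu$ and $\delta>w_\mu(E)$. There is a
Lipschitz function $\chi\colon Q\to[0,\delta]$ such that $\chi(0,\cdot)=0$ and
\begin{equation}\label{chi}
\forall\,z\in Q_0,\ \forall\,u\in B(0,\lambda),\quad
D_\downarrow\chi(z)(-1,-u)\le-\one_E(z).
\end{equation}
\end{Lemma}

\Proof
Let $\lambda<\nu<\mu$. Theorem~\ref{cap} gives an open set $U\supset E$ with
$w_\nu(U)\le\delta$. Define
\[
\chi(t,x)=\sup_{y\in\Gamma_\nu}
\Big(|U_y\cap[0,t]|-\frac{|y(t)-x|}{\nu-\lambda}\Big).
\]
This is a supremum of functions with a common Lipschitz constant, and clearly
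$0\le\chi\le\delta$ and $\chi(0,\cdot)=0$.

Let $|u|\le\lambda$, $0<h<t$ and $\xi(s)=x-(t-s)u$. Keep a given
$y\in\Gamma_\nu$ unchanged on $[0,t-h]$. Afterwards let $y-\xi$ move straight
towards $0$ with speed $\nu-\lambda$, and stay at $0$ once it arrives. Until
then the penalty $|y-\xi|/(\nu-\lambda)$ decreases at unit rate, and from then
on $y=\xi$. Hence
\[
\chi(t,x)\ge\chi(t-h,x-hu)+|U_\xi\cap[t-h,t]|.
\]
Since $U$ is open and $\chi$ is Lipschitz, this implies (\ref{chi}). \EndProof

We now describe the coefficients which are continuous in the mean.

\begin{Proposition}\label{leb}
For a bounded Borel map $a\colon Q\to\R^d$ the following are equivalent:
\begin{description}
\item[\rm (a)] $a$ is continuous in the mean;
\item[\rm (b)] for every $\lambda<\Lambda$ and $\delta>0$ there is a bounded
continuous $b$ with $\|a-b\|_\lambda<\delta$;
\item[\rm (c)] there is a negligible set $N_a$ such that, for every
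$z=(t,x)\in Q_0\setminus N_a$ and $\lambda<\Lambda$,
\begin{equation}\label{lebpt}
\lim_{h\to0+}\ \sup_{y\in\Gamma_\lambda,\ y(t)=x}\
\frac1h\int_{t-h}^t|a(s,y(s))-a(z)|\,ds=0.
\end{equation}
\end{description}
\end{Proposition}

\Proof
Assume (a) and let $B\subset\R^n$ be a ball. The arcs of $\Gamma_\lambda$ which
meet a slightly larger ball form a compact set, on which the map
$y\mapsto a(\cdot,y(\cdot))\in L^1$ is uniformly continuous. Applying this to
translates of arcs, we find a mollification $a'$ of $a$ in the variable $x$ such
that $\|(a-a')\one_{[0,T]\times B}\|_\lambda$ is as small as we wish. The map
$t\mapsto a'(t,\cdot)$ belongs to $L^1(0,T;C(B))$. So a further mollification in
$t$ gives a continuous map with the same property, bounded by $\sup|a|$. A
partition of unity in $x$, with summable errors, yields (b).

Assume (b). For a bounded Borel $g\ge0$ set
\[
M_\lambda g(t,x)=\limsup_{h\to0+}\ \sup_{y\in\Gamma_\lambda,\ y(t)=x}\
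\frac1h\int_{t-h}^tg(s,y(s))\,ds.
\]
Let $\lambda<\mu<\Lambda$, $\kappa=1+2\lambda/(\mu-\lambda)$ and $c>0$. We claim
that for every $y\in\Gamma_\lambda$
\begin{equation}\label{weak}
|\{t:M_\lambda g(t,y(t))>c\}|\le\frac\kappa c\,\|g\|_\mu
\end{equation}
in the sense of outer measure. For each $t$ in this set there are arbitrarily
small $h$, and arcs $\xi\in\Gamma_\lambda$ with $\xi(t)=y(t)$, such that the
integral of $g$ along $\xi$ over $[t-h,t]$ exceeds $ch$. As
$|\xi(t-h)-y(t-h)|\le2\lambda h$, a $\mu$-Lipschitz arc can leave $y$ at time
$t-\kappa h$, join $\xi$ at time $t-h$ and follow it until time $t$. By Vitali's
covering theorem, finitely many disjoint intervals $[t-\kappa h,t]$ cover the
set up to an arbitrarily small measure. Making all the corresponding detours we
obtain (\ref{weak}).

Let $O_\lambda(z)$ be the upper limit of the expression in (\ref{lebpt}). For
continuous $b$ we have $O_\lambda\le M_\lambda|a-b|+|a-b|$. By (b) and
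(\ref{weak}), $O_\lambda=0$ almost everywhere along every arc of
$\Gamma_\lambda$. Since $O_\lambda$ increases with $\lambda$, admissible arcs
spend zero time in the union of the sets $\{O_\lambda>0\}$ over the rational
$\lambda<\Lambda$. This union is analytic, because the integral in
(\ref{lebpt}) is a Borel function of $(z,y)$ and $h$ may be taken rational. By
Theorem~\ref{cap} it lies in a negligible Borel set, and (c) follows.

Finally assume (c). Let $y_k\to y$ in $\Gamma_\lambda$, $\lambda<\mu<\Lambda$
and $\varepsilon>0$. By Vitali's theorem, $[0,T]$ is covered up to measure
$\varepsilon$ by finitely many disjoint intervals $[t-h,t]$ for which the
supremum in (\ref{lebpt}), taken over $\Gamma_\mu$ at $z=(t,y(t))$, is less than
$\varepsilon$. For large $k$ we can change $y_k$ on $[t-\varepsilon h,t]$ into a
$\mu$-Lipschitz arc ending at $y(t)$. So the upper limit of the integral in
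(\ref{mean}) is at most $2\varepsilon T+2\varepsilon(1+T)\sup|a|$, and (a)
holds. \EndProof

\begin{Remark}\label{ex}{\rm
The following bounded Borel coefficients are continuous in the mean, and so is
any continuous function of finitely many of them.

(i) Maps which are continuous in $x$ for almost every $t$.

(ii) Maps whose discontinuity set is negligible. An example is
$a(t,x)=g(\psi(x)-\beta(t))$, where $g$ has countably many discontinuities,
$\psi$ is Lipschitz, and $\beta$ is continuous and almost nowhere approximately
differentiable. Indeed $\beta$ agrees with a Lipschitz function only on a null
set.

(iii) For finite $\Lambda$, the maps $a(t,x)=g(t-\psi(x))$, where $\psi$ is
$\Lambda^{-1}$-Lipschitz and $g$ is an arbitrary bounded Borel function.

In (i) and (ii) one uses dominated convergence. In (iii) the function
$t-\psi(y(t))$ increases at a rate at least $1-\lambda/\Lambda$ for
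$y\in\Gamma_\lambda$, so property (b) follows by approximating $g$ in $L^1$.}
\end{Remark}

\section{The Hamilton-Jacobi equation}

From now on, a {\em supersolution} is a bounded lower semicontinuous function on
$Q$ which satisfies (\ref{sup}) on $Q_0$ for some constant $C\ge0$ and some
negligible set $N$. A {\em subsolution} is a bounded upper semicontinuous
function which satisfies (\ref{sub}) in the same way. A {\em solution} is a
function with both properties.

At a point $z\notin N$ where $V$ is differentiable, the two inequalities say
that $V_t+H(z,V_x)=0$. For Lipschitz functions they impose nothing on $N$. With
$C$ large, one can take $u=-\lambda p/|p|$ in (\ref{sup}) and $u=\lambda p/|p|$
in (\ref{sub}), and $u=0$ if $p=0$.

\begin{Theorem}\label{main}
Assume that $a$ is continuous in the mean and that $\varphi$ is bounded and
continuous. Then there is a solution $V$ with $V(0,\cdot)=\varphi$. It satisfies
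(\ref{sup}) and (\ref{sub}) with $C=\bar\omega$ and with the set $N=N_a$ of
Proposition~\ref{leb}, which depends neither on $G$ nor on $\varphi$.

If $W_1$ is a subsolution, $W_2$ is a supersolution and
$W_1(0,\cdot)\le W_2(0,\cdot)$, then $W_1\le W_2$ on $Q_0$.

Consequently $V$ is the only solution with initial value $\varphi$. If $V'$ is
the solution for another such pair $(a',\varphi')$, then for
$\lambda<\mu<\Lambda$ and $\eta>0$
\begin{equation}\label{stab}
\sup_Q|V-V'|\le\sup|\varphi-\varphi'|+T\omega(\eta)
+\frac{2\bar\omega}{\eta}\,\|a-a'\|_\mu.
\end{equation}
\end{Theorem}

The following lemma removes the exceptional set and changes the coefficient at
the same time.

\begin{Lemma}\label{pert}
Let $a$ and $b$ be bounded Borel maps, and let $W$ be a supersolution for the
coefficient $a$, with constant $C$. Let $\lambda<\mu<\Lambda$, $\eta>0$ and
$\delta>\|a-b\|_\mu/\eta$. Then there is a Lipschitz function $\rho$, with
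$0\le\rho\le T\omega(\eta)+(C+\bar\omega)\delta$, such that $W+\rho$ satisfies
(\ref{sup}) for the coefficient $b$ with an empty exceptional set.
\end{Lemma}

\Proof
Let $N$ be the exceptional set of $W$ and let $E=N\cup\{|a-b|>\eta\}$. Then
$w_\mu(E)<\delta$ and
\[
G(z,a(z),p)+C\one_N(z)\le G(z,b(z),p)+\omega(\eta)+(C+\bar\omega)\one_E(z).
\]
Take $\rho=\omega(\eta)t+(C+\bar\omega)\chi$, with $\chi$ given by
Lemma~\ref{corr}. The conclusion follows from (\ref{chi}) and from the
inequality $D_\uparrow(W+\rho)\le D_\uparrow W+D_\downarrow\rho$. \EndProof

\noindent{\bf Proof of Theorem \ref{main}} --- \hspace{2mm}
Fix $\lambda<\mu<\Lambda$. By Proposition~\ref{leb} there are bounded continuous
maps $b_k$ with $\|a-b_k\|_\mu\to0$.

\vspace{2mm}
{\bf Step 1.} Let $W_1$ and $W_2$ be as in the statement and let
$\varepsilon>0$. Choose $\eta$ small and then $k$ large. Lemma~\ref{pert} and
its symmetric version give functions $\rho_1,\rho_2$, with values in
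$[0,\varepsilon]$, such that $W_1-\rho_1$ and $W_2+\rho_2$ are a viscosity
subsolution and a viscosity supersolution for the coefficient $b_k$. By
Theorem~\ref{class}, $W_1\le W_2+2\varepsilon$ on $Q_0$. This proves the
comparison principle.

\vspace{2mm}
{\bf Step 2.} Let $V_k$ be the viscosity solution for $b_k$ and $\varphi$. It
satisfies (\ref{sup}) and (\ref{sub}) for $b_k$ with $C=0$. By Lemma~\ref{pert}
and Theorem~\ref{class},
\[
\sup_Q|V_j-V_k|\le T\omega(\eta)+\frac{\bar\omega}\eta\,\|b_j-b_k\|_\mu
\]
for every $\eta>0$. So $V_k$ converges uniformly to a bounded continuous
function $V$ with $V(0,\cdot)=\varphi$.

Fix $z=(t,x)\in Q_0$, $p\in\R^n$ and $0<h<t$. Apply Theorem~\ref{via} to $V_k$
and let $k\to\infty$. Since $\|\omega(|a-b_k|)\|_\lambda\to0$, we get
\begin{equation}\label{fin}
\min_{|u|\le\lambda}\Big(\frac{V(t-h,x-hu)-V(z)}h+\langle p,u\rangle\Big)
\le\sup_{y\in\Gamma_\lambda,\ y(t)=x}\frac1h\int_{t-h}^tH(s,y(s),p)\,ds.
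\end{equation}
By (\ref{G}) and the continuity of $G(\cdot,a(z),p)$, the integrand is at most
\[
H(z,p)+\omega\big(|a(s,y(s))-a(z)|\big)+o(1)
\]
as $h\to0+$, uniformly in $s$ and $y$. Hence the upper limit of the right hand
side of (\ref{fin}) is at most $H(z,p)+\bar\omega$. If $z\notin N_a$, it is at
most $H(z,p)$ by (\ref{lebpt}). Taking a cluster point of the minimizing vectors
$u$ we obtain (\ref{sup}). The proof of (\ref{sub}) is symmetric.

\vspace{2mm}
{\bf Step 3.} By Lemma~\ref{pert} with $b=a'$ and $C=\bar\omega$, the function
$V+\rho+\sup|\varphi-\varphi'|$ is a supersolution for $a'$. By Step 1 it lies
above $V'$. The same holds with the two problems exchanged, and (\ref{stab})
follows. \EndProof

\begin{Theorem}\label{visc}
Under the assumptions of Theorem~\ref{main}, the solutions $V^\varepsilon$ of
(\ref{par}) converge to $V$ locally uniformly in $Q$ as $\varepsilon\to0+$.
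\end{Theorem}

\Proof
Write ${\cal P}Z=Z_t-\varepsilon\Delta Z-\lambda|Z_x|$ and fix
$\lambda<\nu<\mu<\Lambda$.

\vspace{2mm}
{\bf Step 1.} For every $\sigma>0$ there is $\delta>0$ with the following
property. If $E$ is a Borel set with $w_\mu(E)<\delta$ and $0<\varepsilon\le1$,
then there is a function $Z$, in the class described after Theorem~\ref{class},
such that $0\le Z\le\sigma$ and ${\cal P}Z\ge\one_E$ a.e.

Take $\chi$ from Lemma~\ref{corr}, with $\nu$ in place of $\lambda$, and extend
$\chi$ and $\one_E$ by zero for $t<0$. Then $\chi_t\ge\one_E+\nu|\chi_x|$ a.e.
For a kernel $P$ on ${]0,\infty[}\times\R^n$ put
$P_\varepsilon(s,\xi)=\varepsilon^{-n-1}P(s/\varepsilon,\xi/\varepsilon)$.

Let $P$ be the multiple of $e^{-s-(\nu-\lambda)|\xi|}$ with integral one, and
let $Y=P_\varepsilon*\chi$. We have $0\le Y\le\delta$ and
\[
|Y_x|\le P_\varepsilon*|\chi_x|,\qquad
\varepsilon|\Delta Y|\le(\nu-\lambda)P_\varepsilon*|\chi_x|.
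\]
Therefore ${\cal P}Y\ge P_\varepsilon*\one_E$.

It remains to correct the error at scales smaller than $\varepsilon$. Let $\Phi$
be the heat kernel, let $\theta>0$, and set
$R(s,\xi)=\theta^{-1}e^{-s/\theta}\Phi(s,\xi)$ and
$\zeta=\theta\varepsilon\,R_\varepsilon*\one_E$. Then
\[
\zeta_t-\varepsilon\Delta\zeta=\one_E-R_\varepsilon*\one_E,\qquad
0\le\zeta\le\theta,\qquad|\zeta_x|\le c_n\sqrt\theta,
\]
where $c_n$ depends only on $n$. Since $P>0$, there is a constant
$A=A(\theta)$ such that $\int(R-AP)^+\le\theta$. The function
\[
Z=AY+\zeta+(\theta+\lambda c_n\sqrt\theta)\,t
\]
satisfies ${\cal P}Z\ge\one_E$ and
$0\le Z\le A\delta+\theta+(\theta+\lambda c_n\sqrt\theta)T$. We choose first
$\theta$ and then $\delta$.

\vspace{2mm}
{\bf Step 2.} Let $b_k$ and $V_k$ be as in the previous proof, and let
$V_k^\varepsilon$ solve (\ref{par}) with the coefficient $b_k$. Fix
$\eta,\sigma>0$. For large $k$, Step 1 applies to $E=\{|a-b_k|>\eta\}$. Both
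functions $\pm(V^\varepsilon-V^\varepsilon_k)$ satisfy
${\cal P}(\cdot)\le\omega(\eta)+\bar\omega\one_E$. By the maximum principle,
\[
|V^\varepsilon-V_k^\varepsilon|\le T\omega(\eta)+\bar\omega\sigma
\qquad\mbox{for all }\varepsilon\le1.
\]
We conclude by using $V_k^\varepsilon\to V_k$ (Theorem~\ref{class}) and
$V_k\to V$. \EndProof

\begin{Corollary}\label{bolza}
In (\ref{B}) let the controls $v$ be the measurable maps into a compact metric
space. Let $f$ be continuous and uniformly Lipschitz in $x$, with
$|f|\le\lambda<\Lambda$. Let $\ell$ be bounded and uniformly continuous, and let
$\varphi$ be bounded and continuous. If $a$ is continuous in the mean, then the
value function (\ref{B}) is the unique solution of (\ref{HJ}) for
\[
G(z,\alpha,p)=\max_v\big(\langle p,f(z,v)\rangle-\ell(z,\alpha,v)\big).
\]
\end{Corollary}

\Proof
For the continuous coefficients $b_k$ this is classical \cite{BCD}. Let $\omega$
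be a modulus of continuity of $\ell$. Replacing $a$ by $b_k$ changes the cost of
any trajectory by at most $\|\omega(|a-b_k|)\|_\lambda$, which tends to zero. So
the value function is the limit of the $V_k$. \EndProof

\begin{Remark}\label{nec}{\rm
Displace the medium by an arc $e\in\Gamma_\lambda$, that is, replace $a(t,x)$ by
$a(t,x+e(t))$. For $f=0$, $\varphi=0$ and $\ell=\ell(t,\alpha)$, the value at
$(T,0)$ is $\int_0^T\ell(t,a(t,e(t)))\,dt$. If this is continuous in $e$ for all
such $\ell$ and all $\lambda<\Lambda$, then $a$ is continuous in the mean. To
see it, take for $\ell$ a truncation of $|\alpha-c(t)|$, where $c$ is continuous
and close to $a(\cdot,e(\cdot))$ in $L^1$. We do not know whether (\ref{mean})
is necessary for the mere existence of solutions.}
\end{Remark}

\section{Discontinuity sets and exceptional sets}

In this section we show that negligibility is the exact condition in two
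problems: the uniqueness of Ishii's solutions (Theorem~\ref{ishii}) and the
removal of exceptional sets (Theorem~\ref{exc}).

\begin{Theorem}\label{ishii}
Let $a$ be a bounded Borel map and let $D$ be its set of discontinuity points.
The following are equivalent:
\begin{description}
\item[\rm (a)] $D$ is negligible;
\item[\rm (b)] for every $G$ as in Section 2, a bounded Ishii subsolution $W_1$
and a bounded Ishii supersolution $W_2$ with $W_1(0,\cdot)\le W_2(0,\cdot)$
satisfy $W_1\le W_2$ on $Q_0$.
\end{description}
In this case the function $V$ of Theorem~\ref{main} is the unique bounded
continuous Ishii solution of (\ref{HJ}).
\end{Theorem}

\Proof
Assume (a), so that $a$ is continuous in the mean. Let $W$ be a bounded Ishii
supersolution, and fix $z\in Q_0$, $p\in\R^n$ and $\varepsilon>0$. Near $z$, the
function $W$ is a viscosity supersolution for the continuous Hamiltonian
$q\mapsto H^*(z,p)+\varepsilon+\lambda|q-p|$. Applying Theorem~\ref{via} and
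letting $h$ and $\varepsilon$ tend to zero, we find $u\in B(0,\lambda)$ with
\[
D_\uparrow W(z)(-1,-u)+\langle p,u\rangle\le H^*(z,p)
\le H(z,p)+\bar\omega\one_D(z).
\]
Thus $W$ is a supersolution in the sense of Section 4. The same holds for
subsolutions, and (b) follows from Theorem~\ref{main}. The upper limit of the
right hand side of (\ref{fin}) is at most $H^*(z,p)$. So $V$ is an Ishii
supersolution and, by symmetry, an Ishii subsolution.

Suppose now that $D$ is not negligible. Then there are a component $g$ of $a$
and an admissible arc $y$ such that $g^*(t,y(t))>g_*(t,y(t))$ on a set of
positive measure. We may assume that $y$ is of class $C^1$. Indeed $y$ agrees
with a $C^1$ arc on a subset of positive measure. Near almost every point of
this subset the new arc has speed less than $\Lambda$, and we can restrict it to
a small interval around such a point and extend it affinely.

Adding a constant, we may assume that $0\le g\le M$. Write $g=\vartheta(a)$ with
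$\vartheta$ bounded and Lipschitz, and take
$G(t,x,\alpha,p)=\langle y'(t),p\rangle-\vartheta(\alpha)$. Define
\[
W_1(t,y(t))=\int_0^tg^*(s,y(s))\,ds,\qquad
W_2(t,y(t))=\int_0^tg_*(s,y(s))\,ds,
\]
and put $W_1=0$, $W_2=Mt$ outside the graph of $y$. Then $W_1$ is upper
semicontinuous and $W_2$ is lower semicontinuous. Outside the graph Ishii's
inequalities are clear. If $z$ is on the graph and
$(p_t,p)\in\partial_+W_1(z)$, backward difference quotients along $y$ give
$p_t+\langle y'(t),p\rangle\le g^*(z)$, because $g^*$ is upper semicontinuous.
So $W_1$ is an Ishii subsolution, and similarly $W_2$ is an Ishii supersolution.
Both vanish at $t=0$, but $W_1>W_2$ on the graph for $t$ close to $T$. Hence (b)
fails. \EndProof

The next theorem shows that, on a set which is not negligible, uniqueness can
fail even for Lipschitz solutions of a convex coercive equation.

\begin{Theorem}\label{exc}
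For a Borel set $\Sigma\subset Q_0$ the following are equivalent:
\begin{description}
\item[\rm (a)] $\Sigma$ is negligible;
\item[\rm (b)] for every $G$ and every continuous $a$, a bounded Lipschitz
function which satisfies (\ref{sup}) and (\ref{sub}) with $C=0$ at all points of
$Q_0\setminus\Sigma$ is a viscosity solution in $Q_0$;
\item[\rm (c)] for every $G$ and every $a$ which is continuous at all points
outside $\Sigma$, two bounded Lipschitz Ishii solutions with the same initial
value coincide.
\end{description}
In particular, a relatively closed set $\Sigma$ is removable for the bounded
Lipschitz viscosity solutions of all equations with continuous coefficients if
and only if it is negligible.
\end{Theorem}

\Proof
Assume (a). A function as in (b) is a solution in the sense of Section 4, with
$N=\Sigma$. By Theorem~\ref{main} it coincides with the viscosity solution
having the same initial value. Property (c) follows from Theorem~\ref{ishii}.

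Suppose that (a) fails. There are $\nu<\lambda<\Lambda$, an arc
$y\in\Gamma_\nu$ and a compact set $J$ of positive measure such that
$S=\{(t,y(t)):t\in J\}\subset\Sigma$. Extend $y$ as a constant for negative
times. Let $\tau(t,x)$ be the unique $s\le t$ such that
$|x-y(s)|=\lambda(t-s)$. Since $\nu<\lambda$, the function $\tau$ is well
defined and Lipschitz. Put
\[
W(t,x)=-\big|J\cap{]-\infty,\tau(t,x)]}\big|.
\]
This is a bounded Lipschitz function, with $W(0,\cdot)=0$ and $W(T,y(T))<0$.

For $|u|\le\lambda$ we have $\tau(t-h,x-hu)\le\tau(t,x)$, and so
$D_\downarrow W(z)(-1,-u)\ge0$. Hence $W$ satisfies (\ref{sub}) everywhere for
$H=\lambda|p|$, with $C=0$. We now check (\ref{sup}).

If $x\ne y(t)$, then $W$ is constant on the segment joining $(\tau,y(\tau))$ to
$(t,x)$, whose speed is $\lambda$. If $x=y(t)$ and $t\notin J$, then $W$ is
constant near $(t,x)$. So (\ref{sup}) holds outside $S$ for $H=\lambda|p|$, with
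$C=0$. On $S$ it holds for $H=\lambda|p|+1$, as one sees by moving backwards
along $y$.

The viscosity solution of $V_t+\lambda|V_x|=0$ with zero initial value is $0$,
so (b) fails. Both $0$ and $W$ are Ishii solutions for $H=\lambda|p|+\one_S$, so
(c) fails. The last assertion follows from the local equivalence of viscosity
and contingent inequalities, noted at the end of Section 2. \EndProof

\section{The case of time independent coefficients}

A Borel set $\Sigma\subset\R^n$ is {\em purely unrectifiable} if it meets every
Lipschitz curve in a set of zero length. We first consider, in a bounded open
set $\Omega\subset\R^n$, the eikonal equation
\begin{equation}\label{E}
F(a(x),W_x)=1,
\end{equation}
where $a\colon\R^n\to\R^d$ is bounded and Borel. We assume that
$F(\alpha,\cdot)$ is positively homogeneous of degree one and that
\[
F(\alpha,p)\ge|p|,\qquad
|F(\alpha,p)-F(\beta,q)|\le\lambda|p-q|+\lambda|\alpha-\beta|\,|p|.
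\]
Again no convexity is required.

A {\em blow-up} of a Lipschitz function $W$ at $x$ is a locally uniform limit of
the functions $(W(x+r_k\,\cdot)-W(x))/r_k$ for some $r_k\to0+$. A Lipschitz
function $W$ on $\overline\Omega$ is a {\em subsolution} of (\ref{E}) if, for
all $x\in\Omega$ outside a purely unrectifiable set, every blow-up $U$ at $x$ is
a viscosity subsolution of the equation with frozen coefficient
$F(a(x),U_\xi)=1$. {\em Supersolutions} are defined in the same way, with the
further requirement that $\lambda|W_x|\ge1$ in $\Omega$ in the viscosity sense.
A {\em solution} is a function with both properties. If the discontinuity set of
$a$ is purely unrectifiable, then Lipschitz Ishii solutions are solutions in
this sense, by the stability of viscosity inequalities.

\begin{Theorem}\label{eik}
Let $a$ be any bounded Borel map. If $W_1$ is a subsolution of (\ref{E}), $W_2$
is a supersolution and $W_1\le W_2$ on $\partial\Omega$, then $W_1\le W_2$ in
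$\Omega$.

Assume moreover one of the following conditions:
\begin{description}
\item[\rm (i)] the discontinuity set of $a$ is purely unrectifiable;
\item[\rm (ii)] $n\ge2$ and $a$ is the precise representative of a map in
$W^{1,q}_{\rm loc}$, with $q>n-1$.
\end{description}
Then (\ref{E}) has a unique solution vanishing on $\partial\Omega$. It is the
uniform limit of the viscosity solutions obtained by mollifying $a$. In case (i)
it is the unique continuous Ishii solution with these boundary values.

Conversely, if a Borel set $\Sigma$ is not purely unrectifiable, then uniqueness
of Ishii solutions fails in some ball, for some $F$ and some $a$ which is
continuous outside $\Sigma$.
\end{Theorem}

In the proof the subsolution plays the role of the time variable.

\begin{Lemma}\label{clock}
Let $W_1$ be a subsolution for a coefficient $a_1$, and let $W_2$ be a
supersolution for a coefficient $a_2$. Let $0<\theta<1$ and
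$E=\{x\in\Omega:\theta(1+\lambda|a_1(x)-a_2(x)|)>1\}$. Then
\[
\max_{\overline\Omega}(\theta W_1-W_2)\le\max_{\partial\Omega}(\theta W_1-W_2)
+\sup_y|\{t:y(t)\in E,\ W_1(y(t))=t\}|,
\]
where $y$ ranges over the Lipschitz maps from $\R$ to $\R^n$.
\end{Lemma}

\Proof
Let $m$ be the maximum on $\partial\Omega$. After adding a large constant to
$W_1$ and choosing $T$ large, we may assume that $0<W_1<T$ and $W_2+m\ge0$.
Define on $Q$
\[
\psi(t,x)=\begin{cases}
(\theta t-W_2(x)-m)^+&\mbox{if }x\in\overline\Omega\mbox{ and }t\le W_1(x),\\
0&\mbox{otherwise.}
\end{cases}
\]
This function is bounded and upper semicontinuous, and $\psi(0,\cdot)=0$. Let
$N$ be the union of the exceptional sets of $W_1$ and $W_2$, and let
$\hat E=\{(W_1(x),x):x\in E\cup N\}$. We claim that
\begin{equation}\label{psi}
\forall\,z\in Q_0,\ \exists\,u\in B(0,\lambda),\quad
D_\downarrow\psi(z)(-1,-u)\ge-\one_{\hat E}(z).
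\end{equation}
If $\psi(z)=0$ or $z\in\hat E$, we take $u=0$. Otherwise $z=(t,x)$ with
$x\in\Omega$, and there are two cases.

Suppose that $t<W_1(x)$. The function $W_2(x)-t$ is a viscosity supersolution of
$Z_t+\lambda|Z_x|=0$. For small $h$, Theorem~\ref{via} with $p=0$ gives
$x_h\in B(x,\lambda h)$ such that $W_2(x_h)\le W_2(x)-h$. Then
$\psi(t-h,x_h)\ge\psi(z)$, which proves (\ref{psi}) at $z$.

Suppose that $t=W_1(x)$ and $x\notin E\cup N$. Let $U_1$ and $U_2$ be blow-ups
of $W_1$ and $W_2$ at $x$ along the same sequence $r_k$. Put
$F_0=F(a_2(x),\cdot)$. As $x\notin E$, we have
$\theta F_0\le F(a_1(x),\cdot)$. Hence $\theta U_1-s$ and $U_2-s$ are a
viscosity subsolution and supersolution of $Z_s+F_0(Z_\xi)=0$. By homogeneity,
these properties are preserved under composition with continuous nondecreasing
functions. So they hold also for
\[
Z_1=\min\{\theta U_1-s,0\},\qquad Z_2=\max\{U_2-s,0\}.
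\]
Both functions vanish at the origin. By Theorem~\ref{class}, there is
$\xi\in B(0,\lambda\theta)$ with $Z_1(-\theta,\xi)\ge Z_2(-\theta,\xi)$. This
means that $U_1(\xi)\ge-1$ and $U_2(\xi)\le-\theta$. Let $x_k=x+r_k\xi$ and
$t_k=\min\{t-r_k,W_1(x_k)\}$. Then $t_k=t-r_k+o(r_k)$ and
$\psi(t_k,x_k)\ge\psi(z)+o(r_k)$, so (\ref{psi}) holds with $u=-\xi$.

Let $\mu>\lambda$ and $\delta>w_\mu(\hat E)$, and let $\chi$ be given by
Lemma~\ref{corr} for $\hat E$. By (\ref{chi}) and (\ref{psi}), $\psi-\chi$ is a
viscosity subsolution of $Z_t-\lambda|Z_x|=0$. Theorem~\ref{class} gives
$\psi\le\chi\le\delta$ on $Q_0$. Taking $t=W_1(x)$ we find
$\theta W_1-W_2\le m+w_\mu(\hat E)$.

It remains to see that $N$ does not contribute to $w_\mu(\hat E)$. For a
Lipschitz arc $y$, the set $\{t:y(t)\in N,\ W_1(y(t))=t\}$ is contained in
$W_1(N\cap y([0,T]))$. This is a Lipschitz image of a set of zero length.
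\EndProof

\noindent{\bf Proof of Theorem \ref{eik}} --- \hspace{2mm}
The comparison principle follows from Lemma~\ref{clock}, with $a_1=a_2$ and
$\theta\to1$.

Let $a_k$ be mollifications of $a$, and let
$d={\rm dist}(\cdot,\partial\Omega)$. Perron's method \cite{I87} gives viscosity
solutions $W^k$ for $a_k$, with $d/\lambda\le W^k\le d$. They are
$1$-Lipschitz. Let $W$ be the uniform limit of a subsequence, for which we keep
the same notation. Then $\lambda|W_x|\ge1$ in the viscosity sense. Once we know
that $W$ is a solution, the comparison principle gives uniqueness and the
convergence of the whole sequence.

In case (i), the blow-ups of $W$ at a continuity point of $a$ solve the frozen
equation, by stability. So $W$ is a solution. Perron's method also gives a
continuous Ishii solution vanishing on $\partial\Omega$. Every such solution is
$1$-Lipschitz, and therefore coincides with $W$.

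In case (ii) we may assume that $n-1<q<n$. Outside a set of zero length, every
$x$ is a Lebesgue point of $a$ and satisfies
$r^{q-n}\int_{B(x,r)}|Da|^q\to0$ as $r\to0+$ (see
\cite[Sections 2.4, 4.7 and 4.8]{EG}). Fix such an $x\in\Omega$. Then
$a(x+r\,\cdot)$ converges to the constant $a(x)$ in $W^{1,q}_{\rm loc}$. Let $U$
be a blow-up of $W$ at $x$ along a sequence $r_j$. We can choose $k_j$ so large
that
\[
U^j=\frac{W^{k_j}(x+r_j\,\cdot)-W(x)}{r_j}\to U\ \mbox{ locally uniformly},
\qquad
b_j=a_{k_j}(x+r_j\,\cdot)\to a(x)\ \mbox{ in }W^{1,q}_{\rm loc}.
\]
The function $U^j$ is a viscosity solution for the smooth coefficient $b_j$.

Suppose that $\phi$ is smooth, that $U-\phi$ has a strict local maximum at
$\xi_0$, and that $F(a(x),\phi_\xi(\xi_0))>1$. In a small ball $B$ around
$\xi_0$, the function $\phi$ is a supersolution for the constant coefficient
$a(x)$. We apply Lemma~\ref{clock} in the interior of $B$, with $W_1=U^j$ and
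$W_2=\phi$. Given $y$, let $\gamma$ be the image under $y$ of the Lebesgue
measure on $\{t:y(t)\in B,\ W_1(y(t))=t\}$. Then
$\gamma(B(\xi,r))\le2r\,{\rm Lip}(W_1)$ for all $\xi$ and $r$. Since $q>n-1$,
the trace inequality \cite[Section 7.2]{AH} gives
\[
\int_B|b_j-a(x)|\,d\gamma\le c\,\|b_j-a(x)\|_{W^{1,q}(B)},
\]
with $c$ independent of $j$ and $y$. So, for fixed $\theta$, the last term in
Lemma~\ref{clock} tends to zero as $j\to\infty$. Letting then $\theta\to1$, we
find that $U-\phi$ attains its maximum over $B$ on $\partial B$, a
contradiction. Hence $U$ is a viscosity subsolution of the frozen equation. The
same argument, with $W_1=\phi$ and $W_2=U^j$, shows that it is a supersolution.
Thus $W$ is a solution of (\ref{E}).

Finally, suppose that $\Sigma$ is not purely unrectifiable. Then it contains a
compact nowhere dense set $S$ of positive length, lying on a $C^1$ curve. Let
$x_0$ be a density point of $S$ on this curve. The Euclidean distance to
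$\partial B(x_0,r)$, and the distance computed with the weight
$1-\frac12\one_S$, are both Ishii solutions of $(1+\one_S)|W_x|=1$ in the ball.
At $x_0$ their values are $r$ and $r/2+o(r)$. \EndProof

We end with the autonomous problem of \cite{DF}. Let
$L\colon\R^n\times\R^n\to[0,+\infty[$ be lower semicontinuous, locally bounded,
convex in $u$, and superlinear in $u$ uniformly in $x$. Let
$\varphi\colon\R^n\to[0,+\infty]$ be lower semicontinuous and not identically
$+\infty$. Set
\[
V(t,x)=\inf\Big\{\varphi(y(0))+\int_0^tL(y,y')\,ds:y(t)=x\Big\},\qquad
H(x,p)=\sup_u\big(\langle p,u\rangle-L(x,u)\big).
\]
Call $W$ an {\em Ishii solution with the resting condition} if it is a
nonnegative, locally Lipschitz Ishii solution of $W_t+H(x,W_x)=0$ for $t>0$,
and if for all $x$ and all $t,h,c>0$
\begin{equation}\label{rest}
W(t+h,x)-W(t,x)\le hL(x,0),
\end{equation}
\begin{equation}\label{init}
\liminf_{s\to0+,\ \xi\to x}W(s,\xi)
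=\lim_{s\to0+,\ |\xi-x|\le cs}W(s,\xi)=\varphi(x).
\end{equation}
We use the following results of \cite[Sections 3--5]{DF}, where arcs are run in
the opposite direction. Minimizers exist and are Lipschitz. The function $V$ is
a nonnegative, locally Lipschitz viscosity supersolution satisfying
(\ref{init}), and it is the smallest function with these properties. It is the
increasing limit of viscosity solutions for continuous Hamiltonians $H_k\ge H$.

\begin{Proposition}\label{auto}
A Borel set $\Sigma\subset\R^n$ is purely unrectifiable if and only if, for all
$\varphi$ and all $L$ as above which are continuous at the points of
$(\R^n\setminus\Sigma)\times\R^n$, the value function is the only Ishii solution
with the resting condition.
\end{Proposition}

\Proof
The Hamiltonian is upper semicontinuous. By the results just quoted and by
stability, $V$ is an Ishii solution with the resting condition, and any other
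one satisfies $W\ge V$.

Let $\Sigma$ be purely unrectifiable, and let $L^*$ be the upper semicontinuous
envelope of $L$. For each $u$ we have $W_t+\langle W_x,u\rangle\le L^*(x,u)$
almost everywhere. As $W$ is locally Lipschitz, it follows that
$D_\downarrow W(t,x)(1,u)\le L^*(x,u)$ everywhere. Let $y$ be a minimizer for
$V(t,x)$. By the area formula, $y'=0$ at almost every time at which
$y\in\Sigma$. Using (\ref{rest}) at these times and $L^*=L$ at the others, we
get
\[
\frac d{ds}W(s,y(s))\le L(y(s),y'(s))\quad\mbox{for a.e. }s.
\]
Integrating and using (\ref{init}), we obtain $W\le V$.

If $\Sigma$ is not purely unrectifiable, take $S$ and $x_0$ as at the end of the
previous proof. Let $L(x,u)=(1-\frac12\one_S(x))|u|^2$, and let $\varphi=0$ at
$x_0$ and $\varphi=+\infty$ elsewhere. Then $H\ge H_*=|p|^2/4$, so
$|x-x_0|^2/t$ is an Ishii solution with the resting condition. It is larger than
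$V(t,x)$ at the points $x\ne x_0$ of the curve which are close to $x_0$.
\EndProof

\end{document}
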